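\documentclass[twocolumn,aps,prl,floatfix]{revtex4}
\usepackage{amsmath,amssymb,bm}

\def\bk{{\bm k}}
\def\bp{{\bm p}}
\def\bq{{\bm q}}
\def\bmm{{\bm m}}
\def\bu{{\bm u}}
\def\bw{{\bm w}}
\def\bx{{\bm x}}
\def\ba{{\bm a}}
\def\be{{\bm e}}
\def\bff{{\bm f}}
\def\hz{\hat{\bm z}}
\def\hx{\hat{\bm x}}
\def\Rey{\mathit{Re}}
\def\cS{{\mathcal S}}
\def\cT{{\mathcal T}}
\def\cQ{{\mathcal Q}}
\def\cX{{\mathcal X}}
\def\cY{{\mathcal Y}}

\begin{document}
\title{Threshold for the forward energy flux in helically decimated Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Navier-Stokes equations deprived of a fraction $\alpha$ of their negative
helical modes are studied analytically. Simulations indicate that energy
reaches the small scales unless $\alpha$ is very close to one, but leave the
threshold undetermined. We prove that two pairs of minority modes are enough:
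one at the forcing scale and an isolated one at the Taylor wavenumber,
$k\sim\Rey^{1/2}$. The equations then have exact traveling waves with bounded
velocity, a large-scale analytic force, and a constant forward flux that does
not vanish as $\Rey\to\infty$. Conversely, the dissipation of every
bounded-energy solution vanishes if the minority modes are confined to
$k\ll\Rey^{1/2}$, or if their density is far below $\Rey^{-5/2}$. For random
decimation a zero-one law follows: A finite flux at infinite Reynolds number is
possible if and only if the expected number of minority modes is infinite. In
this sense $\alpha_c=1$. At finite Reynolds number, with the forced mode
retained, $\Rey^{-5/2}\lesssim1-\alpha_c\lesssim\Rey^{-3/2}$.
\end{abstract}

\maketitle

A flow can dissipate energy at a rate independent of viscosity only if its
inviscid invariants allow energy to reach small scales. In two dimensions
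enstrophy forbids this \cite{alexakisdoering}. In three dimensions helicity has
no definite sign and sets no such limit, but it acquires a sign when the
Navier-Stokes equations (NSEs) are projected on helical waves of one handedness
\cite{waleffe}. The projected system shows an inverse cascade \cite{bmt} and is
globally regular \cite{bt}. Sahoo, Bonaccorso, and Biferale \cite{sbb}
connected the two cases by deleting each negative helical mode with probability
$\alpha$. In their simulations the flux stayed forward until $\alpha$ was
extremely close to one, as equilibrium arguments had suggested \cite{herbert}.
They left open whether there is a critical value $\alpha_c$, and whether it
depends on the Reynolds number or on the realization. Later simulations found a
forward transfer with a single shell of minority modes \cite{sb}, and a
transition at a finite value of the control parameter when triads are
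reweighted instead of removed \cite{sab,review,lambda}. On the other hand,
recent simulations in which both helicities are decimated suggest that thinning
the network of triads destroys the dissipative anomaly \cite{kankaria}, so a
flux seen at moderate resolution need not survive. For the full NSEs there are
rigorous examples of the anomaly \cite{bdl,cheskidov}. They rely on scalar
mixing by forces that develop ever finer scales, and they do not apply to a
decimated set of modes. We know of no rigorous result on the flux for
$0<\alpha<1$.

This paper has three goals: (i) to construct exact solutions whose forward flux
is carried by as few as two pairs of minority modes, (ii) to bound the
dissipation of all solutions when such modes are too rare or too large in
scale, and (iii) to deduce where $\alpha_c$ lies. Some ingredients are
borrowed. Short waves whose viscous damping competes with a mean shear are
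familiar from G\"ortler and Taylor vortices \cite{hall,deguchi}, and
three-component fields of two coordinates underlie Refs.~\cite{bdl,cheskidov}.
Control of the $H^{1/2}$ norm through helicity and spectral projections of the
curl goes back to Refs.~\cite{bt,np,llz,lv}.

We work in a periodic box of side $2\pi$. Each Fourier coefficient splits as
$\bu_\bk=\bu^+_\bk+\bu^-_\bk$, with $i\bk\times\bu^\pm_\bk=\pm k\bu^\pm_\bk$,
and ${\mathcal P}^\pm_\bk$ are the corresponding orthogonal projectors. Let
$\Lambda=-\Lambda\subset\mathbb Z^3\setminus\{0\}$ be the set of wavevectors
whose negative mode survives. The operator $D$ acts as
$D_\bk={\mathcal P}^+_\bk+{\mathcal P}^-_\bk$ on $\Lambda$, as
${\mathcal P}^+_\bk$ elsewhere, and $D_0=0$. The decimated equations are
\begin{equation}\label{ns}
\partial_t\bu+D(\bu\cdot\nabla\bu)=\nu\Delta\bu+\bff,
\end{equation}
with $D\bu=\bu$ and $D\bff=\bff$. In the model of Ref.~\cite{sbb} each pair
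$\pm\bk$ belongs to $\Lambda$ independently with probability $1-\alpha$. We
write $\|\bu\|_s^2=\sum_\bk k^{2s}|\bu_\bk|^2$. The mean dissipation and the
flux are
\begin{align*}
\varepsilon&=\limsup_{t\to\infty}\frac1t\int_0^t\nu\|\bu\|_1^2\,dt',\\
\Pi(\kappa)&=-\langle\bu^{>\kappa}\cdot(\bu\cdot\nabla\bu)\rangle,
\end{align*}
where $\langle\cdot\rangle$ is the volume average and $\bu^{>\kappa}$ contains
the modes with $k>\kappa$.

The anomaly is the statement that $\varepsilon$ stays finite at fixed velocity
and forcing scale \cite{df}. Accordingly, a {\em state} at Reynolds number
$\Rey=1/\nu$ is a Leray-Hopf solution of (\ref{ns}) with
\begin{equation}\label{state}
\|\bu(t)\|_0\le1,\qquad\|\bff(t)\|_1\le F\qquad(t\ge0).
\end{equation}
We call $\Lambda$ {\em dissipative} if, for some $F$, there is a sequence of
states with $\Rey\to\infty$ and $\inf\varepsilon>0$. The letters $c,C$ denote
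positive constants, which are absolute unless they carry a subscript.

\medskip
\noindent{\sf Energy transfer.} Let $\beta$ be the angle between $\bq$ and
$\bmm$. We say that $\bq$ is {\em isolated along} $\bmm$ if
\[
\bq\in\Lambda,\qquad\bq\pm\bmm\notin\Lambda,\qquad\sin\beta\ge1/2 .
\]

\noindent{\bf Theorem 1.} {\em Let $\bmm\in\Lambda$, and let $\bq$ be isolated
along $\bmm$ with $q\ge Cm$. The rest of $\Lambda$ is arbitrary. For any
$\nu>0$ put $V=\nu q^2/m$. Then (\ref{ns}) has an analytic traveling-wave
solution, driven by a force
$\bff=\sum_{j}\bff_je^{ij(\bmm\cdot\bx-\omega t)}$, such that}
\begin{gather*}
cV\le\|\bu\|_0\le\max|\bu|\le CV,\\
\sum_je^{|j|}|\bff_j|\le CmV^2 .
\end{gather*}
{\em For $m\le\kappa<q/2$ the flux is independent of $\kappa$ and of time, and}
\[
\varepsilon\ge\Pi(\kappa)\ge c\,mV^3 .
\]

The mechanism is an instability created by the decimation itself. A linearly
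polarized wave at $\bq$ is scattered to $\bq\pm\bmm$ by a traveling shear.
There only one helicity is allowed, so the sidebands acquire the second
polarization. The shear acts on that component and feeds the original wave, at
a rate independent of $q$.

\smallskip
{\em Proof. (a) Ansatz.} We take $1/m$ and $1/\omega$ as units of length and
time and treat $\nu$ as an unknown. Any prescribed viscosity is then reached
through the symmetry $\bu\to\tau\bu(\bx,\tau t)$,
$\bff\to\tau^2\bff(\bx,\tau t)$, $\nu\to\tau\nu$. Let
$\hz=\bq\times\bmm/|\bq\times\bmm|$, and let $\hx$ be the unit vector
orthogonal to $\hz$ and $\bmm$ with $\bq\cdot\hx=q\sin\beta$. With the phases
$\chi=\bmm\cdot\bx-t$ and $\phi=\bq\cdot\bx-\Omega t$, we seek
\begin{gather}
\bu=\ba\cos\chi+\bw,\qquad
\ba=\frac{2\eta}{\sin\beta}\Big(\hz+\frac{\hx}{q}\Big),\label{ansatz}\\
\bw=\sum_{n\ne0}\sum_{j}\bw_{nj}\,e^{i(n\phi+j\chi)},\qquad
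\bw_{-n,-j}=\overline{\bw_{nj}}.\nonumber
\end{gather}
Here $\eta$ is a small absolute constant, fixed in step (c). Note that
$\ba\cdot\bmm=0$, $\ba\cdot\bq=2\eta$, and $|\ba|\le8\eta$. The mode $(n,j)$
has wavevector $\bp=n\bq+j\bmm$, and
\begin{equation}\label{plow}
p\ge|n|\,q\sin\beta\ge|n|\,q/2 .
\end{equation}
For $n\ge1$ we write $\bw_{nj}=(v,\theta)$ in the basis
$\be_\bp=\hz\times\bp/p$, $\hz$. On this plane $D_\bp=1-\gamma_{nj}P$, where
$\gamma_{nj}=0$ if $\bp\in\Lambda$ and $\gamma_{nj}=1$ otherwise. We need the
two matrices
\[
P=\frac12\begin{pmatrix}1&i\\-i&1\end{pmatrix},\qquad
N=\begin{pmatrix}0&0\\1&0\end{pmatrix}.
\]
By hypothesis $\gamma_{1,0}=0$ and $\gamma_{1,\pm1}=1$.

No force is applied to the modes with $n\ne0$. They must therefore obey
\begin{equation}\label{small}
\ell_{nj}\bw_{nj}+D_\bp\,[\cS\bw+B(\bw,\bw)]_{nj}=0,\qquad n\ge1,
\end{equation}
where $B(\bw,\bw')=\bw\cdot\nabla\bw'$, $\mu=\nu q^2$, and
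\begin{align*}
\ell_{nj}&=\mu p^2/q^2-i(n\Omega+j),\\
(\cS\bw)_{nj}&=\sum_\pm\Big[in\eta\,\bw_{n,j\mp1}
\pm\frac i2(\bw_{n,j\mp1}\cdot\bmm)\,\ba\Big].
\end{align*}
The equations with $n=0$ define the force,
\begin{equation}\label{force}
\bff=(\partial_t-\nu\Delta)\,\ba\cos\chi+D\sum_jB(\bw,\bw)_{0j}\,e^{ij\chi}.
\end{equation}
Both the shear and the force lie in the range of $D$ because $\bmm\in\Lambda$.
The unknowns $\mu,\Omega$ are combined into $\lambda=\ell_{1,0}=\mu-i\Omega$,
which we restrict to the disk $|\lambda-\eta^2|\le\eta^2/10$.

\smallskip
{\em (b) Estimates uniform in $q$.} Define the norms
\begin{align*}
\|\bw\|_\cY&=\sum_{n\ge1,\,j}e^{n+|j|}|\bw_{nj}|,\\
\|\bw\|_\cX&=\sum_{n\ge1,\,j}(n^2+|j|)\,e^{n+|j|}|\bw_{nj}|.
\end{align*}
From (\ref{plow}), $|\ell_{nj}|\ge\mu n^2/4\ge\eta^2n^2/5$. Also
$|j|\le|\ell_{nj}|+n|\Omega|\le2|\ell_{nj}|$. Hence
\begin{equation}\label{ell}
|\ell_{nj}|\ge\eta^2(n^2+|j|)/7 ,
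\end{equation}
and $\ell^{-1}$ maps $\cY$ to $\cX$ boundedly. It is continuous in $\lambda$
in operator norm, because changing $\lambda$ by $d\lambda$ changes $\ell_{nj}$
by at most $C\eta^{-2}|\ell_{nj}||d\lambda|$. The term $|j|$ in (\ref{ell}) is
due to the motion of the shear, and it compensates the derivative in $B$.
Indeed, for two modes with $n_1,n_2\ne0$,
\[
|\be_{\bp_1}\cdot\bp_2|=|n_1j_2-n_2j_1|\,\frac{q\sin\beta}{p_1}
\le|j_2|+|n_2||j_1| ,
\]
which is at most $(n_1^2+|j_1|)(n_2^2+|j_2|)$. Since $\hz\cdot\bp_2=0$,
\begin{equation}\label{bil}
\sum_{n,j\in\mathbb Z}e^{|n|+|j|}|B(\bw,\bw')_{nj}|\le4\|\bw\|_\cX\|\bw'\|_\cX .
\end{equation}

Let $\cQ$ delete the single component $\theta_{1,0}$, and set
$\cT=\ell^{-1}\cQ D\cS$. This operator couples $(n,j)$ only to $(n,j\pm1)$.
The blocks of $\cS$ are bounded by $5n\eta$. By (\ref{ell}), those of $\cT$,
measured in the weights of $\cX$, are bounded by $Cn/[\eta(n^2+|j|)]$. This
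tends to zero as $n+|j|\to\infty$, uniformly in $\bq$, $\gamma$, and $\lambda$.

For fixed $(n,j)$ and $q\to\infty$ we have $p/q\to n$,
$\be_\bp\cdot\be_{\bp\pm\bmm}\to1$, $\be_\bp\cdot\ba\to0$, and
$\be_\bp\cdot\bmm-\sin\beta\to0$, uniformly in $\beta$. Thus $\cT$ converges in
norm, uniformly in $\beta,\gamma,\lambda$, to the compact operator
$\cT_\infty$ built from
\begin{align}
\ell_{nj}&=\mu n^2-i(n\Omega+j),\nonumber\\
(\cS\bw)_{nj}&=i\eta\,[(n+N)\bw_{n,j-1}+(n-N)\bw_{n,j+1}].\label{lim}
\end{align}
The same tail bound shows that $\cT_\infty$ is norm continuous in
$(\gamma,\lambda)$. With the product topology for $\gamma$, these parameters
range over a compact set.

\smallskip
{\em (c) The limit operator.} We show that $1+\cT_\infty$ is injective. It does
not mix different $n$, so we fix $n$ and drop it from the subscripts. A null
vector satisfies $D\bw=\bw$ and
\begin{equation}\label{line}
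\ell_j\bw_j+(1-\gamma_jP)(\cS\bw)_j=0 ,
\end{equation}
except that for $n=1$ the $\theta$ equation at $j=0$ is replaced by
$\theta_0=0$. As an operator on functions of $\chi$, $\cS$ is multiplication by
$2in\eta\cos\chi-2\eta\sin\chi\,N$. The first term is skew-adjoint, and the
Hermitian part of the second has norm $\eta$. The scalar product of
(\ref{line}) with $\bw\ne0$ therefore gives $\mu n^2\le\eta$. We need only
consider $n\eta\le(2\eta)^{1/2}$, which is small.

In that range $|\ell_j|\ge1/2$ for $j\ne0$,
$\ell_{\pm1}=\mp i+O(n^2\eta^2)$, and $\cS$ has norm at most $4n\eta$ on
square-summable sequences. A Neumann series solves the equations with $j\ne0$
in terms of $\bw_0$ and gives
\[
\bw_{\pm1}=\pm\eta\,(1-\gamma_{\pm1}P)(n\pm N)\bw_0+O(n^2\eta^2)|\bw_0| .
\]
We insert this in (\ref{lim}) and use $N^2=0$, $NPN=\frac i2N$, and
$PN-NP=\frac i2\,{\rm diag}(1,-1)$. The result is
\begin{align}
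(\cS\bw)_0&=\eta^2M_n\bw_0+O(n^3\eta^3)|\bw_0|,\label{red}\\
M_n&=\frac n2(\gamma_1+\gamma_{-1})\,{\rm diag}(1,-1)\nonumber\\
&\quad-(\gamma_1-\gamma_{-1})\Big(in^2P+\frac N2\Big).\nonumber
\end{align}
For each of the four choices of $\gamma_{\pm1}$, the Hermitian part of $M_n$ is
bounded below by $-n$. Now take the real part of the scalar product of
(\ref{line}) at $j=0$ with $\bw_0$. For $n\ge2$ we have
$\mu n^2-n\eta^2\ge0.4\,n^2\eta^2$. For $n=1$ we have $M_1={\rm diag}(1,-1)$
and $\theta_0=0$, and the corresponding coefficient is $\mu+\eta^2$. In both
cases
\[
0.4\,n^2\eta^2|\bw_0|^2\le Cn^3\eta^3|\bw_0|^2 .
\]
For small $\eta$ this forces $\bw_0=0$, and then $\bw=0$.

The same computation applies on the line $n=1$ when $\theta_0=1$ is prescribed
instead. The $v$ equation reads $(\lambda+\eta^2)v_0=O(\eta^3)|\bw_0|$, so
$v_0=O(\eta)$. Equation (\ref{red}) then yields
\begin{equation}\label{ginf}
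G_\infty(\lambda):=-\hz\cdot(\cS\bw)_0=\eta^2+O(\eta^3).
\end{equation}
This is the growth rate of the instability. We fix $\eta$ so small that
injectivity holds and $|G_\infty-\eta^2|\le\eta^2/20$ for all $\gamma$ and
$\lambda$. From now on, constants may depend on this $\eta$.

By the Fredholm alternative $1+\cT_\infty$ is invertible. By continuity on a
compact parameter set, the inverse is bounded uniformly in $(\gamma,\lambda)$.
The same is then true of $1+\cT$ for $q\ge C$.

\smallskip
{\em (d) The nonlinear problem.} Write $\bw=\delta(\bm b+\bm\zeta)$, where the
only nonzero component of $\bm b$ is $\theta_{1,0}=1$. All equations in
(\ref{small}) but one are collected in
\begin{equation}\label{fix}
(1+\cT)\bm\zeta=-\cT\bm b-\delta\,\ell^{-1}\cQ D\,B(\bm b+\bm\zeta,\bm b+\bm\zeta).
\end{equation}
Any solution satisfies $\cQ\bm\zeta=D\bm\zeta=\bm\zeta$. By (\ref{ell}) and
(\ref{bil}), for $\delta$ below an absolute constant, (\ref{fix}) is solved by
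contraction in the unit ball of $\cX$ centered at $-(1+\cT)^{-1}\cT\bm b$. The
solution lies within $C\delta$ of the center and is continuous in $\lambda$.
The remaining equation is
\[
\lambda=G(\lambda):=-\hz\cdot\big[\cS(\bm b+\bm\zeta)
+\delta B(\bm b+\bm\zeta,\bm b+\bm\zeta)\big]_{1,0}.
\]
As $\delta\to0$ and $q\to\infty$, $G\to G_\infty$ uniformly in all parameters.
Fix $\delta>0$ and the lower bound on $q$ so that $|G-G_\infty|\le\eta^2/20$.
Then $G$ maps the disk continuously into itself, and Brouwer's theorem provides
a fixed point. This solves (\ref{small}) exactly.

The solution is analytic, with $\eta\le\|\bu\|_0\le\max|\bu|\le C$. The bound
on the force follows from (\ref{force}) and (\ref{bil}). For $1\le\kappa<q/2$,
(\ref{plow}) shows that $\bu^{>\kappa}=\bw$. This field is unforced and has
constant energy, so
\[
\Pi(\kappa)=\nu\|\bw\|_1^2\ge2\mu\delta^2\ge\eta^2\delta^2 .
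\]
In the original units $\omega=\nu q^2/\mu$, and the unit of velocity is
$\omega/m=V/\mu$. Since $\mu$ is within ten percent of $\eta^2$, the theorem
follows. \hfill$\square$

\smallskip
In this solution the single minority pair $\pm\bq$ holds a finite fraction of
the energy. This is an extreme form of the amplification of rare modes observed
in Refs.~\cite{sbb,sb}.

\medskip
\noindent{\sf Suppression of the flux.} We turn to bounds valid for all states.
The minority modes up to a wavenumber $K$ are left arbitrary, and the density
of the others is measured by
\[
\sigma_K=\sup_{R>K}\frac1R\sum_{\bq\in\Lambda,\;K<q\le R}q^{-2}.
\]

\noindent{\bf Theorem 2.} {\em Let $F\ge1$ and $1\le K\le\Rey^{1/2}$. If
$\sigma_K\le cF^{-1/2}\Rey^{-5/2}$, then every state is a strong solution for
$t\ge1$ and}
\begin{equation}\label{bound}
\varepsilon\le C\big(K^2\Rey^{-1}+F^{2/3}\Rey^{-1/3}\big).
\end{equation}
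{\em For states with $\sup_t\nu\|\bu\|_1^2\le A$, the hypothesis on $\sigma_K$
can be replaced by $\sum_{\bq\in\Lambda,\,q>K}q^{-4}\le c\Rey^{-3}/A$.}

\smallskip
The energy balance of $\bu^{>\kappa}$ bounds the mean flux by
$\varepsilon+F/\kappa$, so the flux to small scales vanishes with
$\varepsilon$. If there are no minority modes above $K$, then $\sigma_K=0$ and
a finite dissipation requires $K\gtrsim\Rey^{1/2}$. Theorem 1, with
$\Lambda=\{\pm\bmm,\pm\bq\}$, shows that this scale is optimal.

\smallskip
{\em Proof.} Since $D$ is an orthogonal projector commuting with derivatives,
the classical local theory \cite{rrs} holds for (\ref{ns}) with unchanged
proofs. Data in $H^1$ generate a strong solution in $C_tH^1\cap L^2_tH^2$. It
coincides with any weak solution that obeys the energy inequality from the same
data, and it continues as long as $\int\|\bu\|_1^4\,dt$ is finite. We first
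derive an inequality for strong solutions.

Label each helical mode by its curl eigenvalue $\xi=\pm k$, and define
\begin{gather*}
\psi(\xi)=\max(-\xi-K,0),\qquad g(\xi)=\xi+2\psi(\xi),\\
Y=\sum_{\bk,\pm}g(\pm k)\,|\bu^\pm_\bk|^2 .
\end{gather*}
Thus $Y$ is the helicity plus a correction from the minority modes above $K$.
Put $y=\|\bu\|_{1/2}^2$ and $X=\|\bu\|_{3/2}$. We have $|g|\le k$ and
$g\ge k-2K$, hence $k^2g\ge k^3/2-32K^3$. With (\ref{state}) this gives
$y-2K\le Y\le y$ and
\begin{equation}\label{dY}
\dot Y\le-\nu X^2+64\nu K^3+2F+4|J| .
\end{equation}
The nonlinear term conserves helicity, so only $\psi$ contributes to the
transfer $J$. Writing that term as $\bu\times(\nabla\times\bu)$ and
antisymmetrizing over each triad, we find
\begin{gather*}
J=\frac16\sum\Gamma\,\det(\bu_1,\bu_2,\bu_3),\\
\Gamma=(\psi_1-\psi_3)(\xi_3-\xi_2)+(\psi_2-\psi_3)(\xi_1-\xi_3).
\end{gather*}
The sum runs over triples of helical modes with $\bk_1+\bk_2+\bk_3=0$, and
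$\psi_i=\psi(\xi_i)$. It converges absolutely for $\bu\in H^2$.

The summand is symmetric, so let $k_1\le k_2\le k_3$. Since $\psi$ is
1-Lipschitz, $|\Gamma|\le4k_3|\xi_2-\xi_3|$. If modes 2 and 3 have the same
helicity, then $|\xi_2-\xi_3|\le k_1$. Otherwise $|\xi_2-\xi_3|\le2k_3$, but
the two polarizations are almost parallel. Indeed, the smallest rotation taking
$-\hat\bk_2$ to $\hat\bk_3$ maps $\bu_2$ to a complex multiple of $\bu_3$, and
differs from the identity by $|\hat\bk_2+\hat\bk_3|\le2k_1/k_3$. Hence
$|\bu_2\times\bu_3|\le2(k_1/k_3)|\bu_2||\bu_3|$. In both cases
\[
|\Gamma\det(\bu_1,\bu_2,\bu_3)|\le16\,k_1k_3\,|\bu_1||\bu_2||\bu_3| .
\]
Moreover, $\Gamma=0$ unless one leg is a minority mode above $K$. Call that leg
$\bq$ and the other two $\bk,\bp$, with $k\le p$, so that $p\ge q/2$. Then
\begin{equation}\label{J}
|J|\le C{\sum_\bq}'|\bu_\bq|\sum_{\substack{\bk+\bp=-\bq\\ k\le p}}
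\min(k,q)\,p\,|\bu_\bk||\bu_\bp| ,
\end{equation}
where the prime means $\bq\in\Lambda$ and $q>K$. Let
$Z(q)=\sum_{p\ge q/2}p^2|\bu_\bp|^2$. Using $\min(k,q)\le(kq)^{1/2}$ and the
Cauchy-Schwarz inequality, the inner sum is at most $[q\,y\,Z(q)]^{1/2}$.
Exchanging the order of summation gives $\sum'q^{-2}Z(q)\le2\sigma_KX^2$. A
second application of Cauchy-Schwarz now yields
\begin{equation}\label{J1}
|J|\le C(\sigma_K\,y)^{1/2}X^2 .
\end{equation}
Whenever $4|J|\le\nu X^2/2$, (\ref{dY}) becomes
\begin{equation}\label{dY2}
\dot Y\le-\frac\nu2\,(X^2-X_*^2),\qquad X_*^2=128K^3+\frac{4F}\nu .
\end{equation}

For a given state, the energy inequality bounds $\nu\int_0^1\|\bu\|_1^2dt$ by
$1/2+F$. So there is a time $t_0<1$ with $\nu\|\bu(t_0)\|_1^2\le1+2F$, from
which the energy inequality holds. A strong solution starts there, with
$Y(t_0)\le\|\bu(t_0)\|_1$. H\"older's inequality gives $X^2\ge y^3\ge Y^3$.
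Hence, as long as (\ref{dY2}) holds, $Y$ cannot exceed
$\max\{Y(t_0),X_*^{2/3}\}$, and
\[
y\le Y+2K\le y_*:=C(F/\nu)^{1/2}.
\]
By (\ref{J1}) and the hypothesis on $\sigma_K$, (\ref{dY2}) does hold whenever
$y\le2y_*$. By continuity it holds for the whole life of the strong solution.
Then $\|\bu\|_1^4\le yX^2$ is integrable on bounded intervals, so that solution
is global.

Since $Y$ is bounded, (\ref{dY2}) shows that the time average of $X^2$ is at
most $X_*^2$. Finally $\|\bu\|_1^2\le X^{4/3}$, so $\varepsilon\le\nu
X_*^{4/3}$, which is (\ref{bound}).

For the last statement, use $\min(k,q)\le k$ and $Z(q)\le2X^2/q$ in (\ref{J}).
This gives $|J|\le C\|\bu\|_1X^2(\sum'q^{-4})^{1/2}$. The hypothesis then
implies (\ref{dY2}) directly. \hfill$\square$

\medskip
\noindent{\sf Critical decimation.} We now apply the two theorems to random
sets. Let each pair $\pm\bk$ belong to $\Lambda$ independently with a
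probability $\rho(k)$, where $\sup_k\rho(k)<1$. This includes the homogeneous
choice $\rho=1-\alpha$ of Ref.~\cite{sbb}, and the fractal choice
$\rho\propto k^{d-3}$ of Ref.~\cite{frisch} applied to the negative modes.

\smallskip
\noindent{\bf Theorem 3.} {\em (i) If $\sum_\bk\rho(k)=\infty$, then $\Lambda$
is almost surely dissipative. If the sum is finite, then almost surely all
states obey $\varepsilon\le C_{\Lambda,F}\Rey^{-1/3}$ at large $\Rey$.}

{\em (ii) Let $\rho=1-\alpha$ with $0<\alpha<1$. Almost surely, for each
$\bmm\in\Lambda$ and every sufficiently large $\Rey$, there is a state with
$F=m^2$ and $\varepsilon\ge cm$.}

{\em (iii) Let $\rho=1-\alpha$, fix $\bmm$, condition on $\bmm\in\Lambda$, and
take $F=m^2$ and $\Rey\ge C_m$. A state with $\varepsilon\ge cm$ exists with
probability at least}
\begin{equation}\label{lower}
1-\exp\big[-c_m\,\alpha^2(1-\alpha)\Rey^{3/2}\big].
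\end{equation}
{\em All states obey $\varepsilon\le C_m\Rey^{-1/3}$ with probability at least}
\begin{equation}\label{upper}
1-C_m(1-\alpha)\Rey^{5/2}.
\end{equation}
{\em If only states with $\sup_t\nu\|\bu\|_1^2\le F$ are considered, the
exponent $5/2$ can be replaced by $9/4$.}

\smallskip
{\em Proof.} Let $C\ge1$ be the constant of Theorem 1 and set
$k_T=(m\Rey/16C)^{1/2}$. Suppose that some $\bq$ with $k_T\le q\le4k_T$ is
isolated along $\bmm\in\Lambda$, and that $\Rey$ is large. Then
$1/(16C)\le V\le1/C$, and Theorem 1 gives a state with $F=m^2$ and
$\varepsilon\ge cm$. Isolation of $\bq$ depends only on the triple
$\{\bq-\bmm,\bq,\bq+\bmm\}$, taken up to sign. Each triple overlaps a bounded
number of others. The triples therefore split into a bounded number of
families, within each of which the isolation events are independent.

(i) The mean of $\cos^2\beta$ over the signed permutations of the components of
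$\bq$ is $1/3$, so at least one of these vectors has $\sin\beta\ge1/2$. If
$\sum\rho$ diverges, it thus diverges over such vectors in one family. Each is
isolated with probability at least $\rho(q)(1-\sup\rho)^2$. By the second
Borel-Cantelli lemma, almost surely $\Lambda$ is nonempty and every $\bmm$ has
infinitely many isolated $\bq$. Choosing $\Rey$ with $k_T=q$ for each of them
shows that $\Lambda$ is dissipative. If $\sum\rho$ converges, $\Lambda$ is
almost surely finite, and Theorem 2 applies with $\sigma_K=0$.

(ii) For large $R$, the shell $R\le q\le2R$ contains at least $cR^3$ vectors
with $\sin\beta\ge1/2$ and mutually disjoint triples, none involving $\pm\bmm$.
The probability that none of them is isolated is at most
$\exp[-c\alpha^2(1-\alpha)R^3]$. This is summable over dyadic $R$, and each
interval $[k_T,4k_T]$ contains a dyadic shell.

(iii) The last estimate with $R=k_T$ is (\ref{lower}). For (\ref{upper}) take
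$K=m$, and order the pairs $\pm\bk$ with $k>K$ by increasing modulus. Let $S_n$
count those retained among the first $n$, and let $S_*=\sup_nS_n/n$. At most
$27S_*R^3$ minority modes have $K<q\le R$, and partial summation gives
$\sigma_K\le81S_*$. The maximal inequality for averages of independent,
identically distributed, nonnegative variables \cite{durrett} states that
${\rm Prob}(S_*>s)\le(1-\alpha)/s$. Theorem 2 now gives (\ref{upper}).

For the last claim put $R=\Rey^{3/4}$. A minority mode with $K<q\le R$ exists
with probability at most $C(1-\alpha)R^3$. The expectation of $\sum q^{-4}$
over the minority modes with $q>R$ is at most $C(1-\alpha)/R$. Markov's
inequality and the second part of Theorem 2 complete the proof.
\hfill$\square$

\smallskip
The limits $\alpha\to1$ and $\Rey\to\infty$ therefore do not commute. With the
forced mode retained, a finite forward flux is possible with high probability
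for $\Rey^{-3/2}\ll1-\alpha\ll1$, and it is excluded with high probability for
$1-\alpha\ll\Rey^{-5/2}$. For states of bounded instantaneous dissipation,
which include those of Theorem 1, it is already excluded when less than one
minority mode is expected among the $\Rey^{9/4}$ modes below the Kolmogorov
wavenumber. For fractal decimation $\Lambda$ is dissipative exactly when
$d\ge0$.

\medskip
\noindent{\sf Conclusion.} The singular role of helicity reported in
Ref.~\cite{sbb} has an exact counterpart at arbitrarily large Reynolds number.
For almost every realization, any $0<\alpha<1$ admits a finite forward flux,
and the threshold approaches $\alpha=1$ between two powers of $\Rey$. A
positive density of minority modes is not needed, nor even a positive fractal
dimension. What is needed is that they extend to the Taylor wavenumber.

The upper bounds cover all states, whereas the flux is obtained for particular
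solutions, whose stability we have not studied. These transfer energy in one
nonlocal step, without a Kolmogorov spectrum. Their force is bounded in an
analytic norm uniformly in $\Rey$, but it is tuned to balance the Reynolds
stress and contains both helicities at $\bmm$, unlike the random helical force
of Ref.~\cite{sbb}. The construction needs some deleted modes and does not
cover $\alpha=0$. Whether typical solutions share the threshold, and where the
exact exponent of $1-\alpha_c$ lies between $3/2$ and $5/2$, remain open.

\end{document}
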